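# The center of a Green biset functor via operations on modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Romero proved that the center $ZA$ of a Green biset functor $A$ is again a Green biset functor. We give a short proof from the definitions. Elements of $ZA$ are natural operations on $A$-modules, and their product is composition. The only explicit computation with bisets is the identity expressing that a finite group is self-dual. We check that the resulting structure is exactly that of Bouc and Romero. We also recover their description of $ZA$ by commuting families, the morphisms $CA\to ZA\to A$, and the splitting of the category of $A$-modules.

## 1. Introduction

### Previous results

For a Green biset functor $A$ and a group $L$, Bouc and Romero [BR] define $ZA(L)$ as the collection of natural transformations from the identity functor of $A\text{-Mod}$ to the shift by $L$. The definition is modelled on a construction for a fixed finite group in [B1, Chapter 12].

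Their main theorem is that $ZA$ is a Green biset functor [BR, Theorem 38]. They also describe $ZA$ explicitly (Proposition 30, Lemma 35), compare it with the commutant $CA$ (Proposition 39, Corollary 40), and use it to split $A\text{-Mod}$ (Section 5.1, Theorem 45).

Theirs is the only proof of the main theorem that I know of. It has four stages.

1. The problem is transferred to a category $\mathcal P_A$ whose representations are the $A$-modules.
2. A two-sided adjunction is built between $\mathcal P_A$ and the corresponding category for the shifted Green functor $A_L$ (Theorem 13). This uses the Mackey formula in products of up to eight groups.
3. The biset action on $ZA$ is obtained from the commutant and an interchange law in $\mathcal P_A$ (Propositions 25, 31, 34).
4. The product is defined by two applications of adjunction. Its compatibility with bisets is a further lengthy calculation, left to the reader (Proposition 37).

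### What is new

The contribution of this paper is a proof that needs none of these four stages. We let $t\in ZA(L)$ act on the right of module elements, and put
$$m*(t\times s)=(m*t)*s .$$
Associativity and the unit laws are then immediate. Compatibility with bisets takes one application of naturality.

The main theorem is proved in Sections 3 and 4. Sections 5–7 identify our structure with that of [BR] and prove the accompanying results listed above. No result of [BR] is used, and neither is the description of $A$-modules as representations of $\mathcal P_A$.

### Credit

The tools are standard: duality in a monoidal category and the argument of the Yoneda lemma. The functoriality of the shift in $L$ is recorded in [B2, Section 8.2] and, for modules, in [R, Section 3].

The principle that an action of a monoidal category produces an algebra by composing natural transformations is also known. It underlies Davydov's full centre [D], Shimizu's adjoint algebra [S], and the internal natural transformations of Fuchs and Schweigert [FS]. Davydov's centre is defined by a universal property in the Drinfeld center, so applying it here would require an existence proof and an identification with $ZA$. The papers [S] and [FS] work with finite categories. We use the principle directly and need none of this theory.

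## 2. Definitions and statement

Fix a commutative ring $R$ and a non-empty class $\mathcal D$ of finite groups closed under subquotients and direct products. All groups below lie in $\mathcal D$. Let $\mathbf D$ be a set of representatives of their isomorphism classes. We write $GH$ for $G\times H$.

In the biset category $R\mathcal D$, the morphisms $G\to H$ form the Grothendieck group of finite $(H,G)$-bisets, with scalars extended to $R$. The identity morphism of $G$ is written $G$. The direct product makes $R\mathcal D$ an $R$-linear symmetric monoidal category [B2, Section 8.1]. In particular,
$$(u'\times v')(u\times v)=u'u\times v'v,$$
and the swaps $\sigma_{G,H}:GH\to HG$ are natural in $G$ and $H$. As usual, we suppress the canonical isomorphisms $(GH)K\cong G(HK)$ and $1G\cong G\cong G1$.

A *biset functor* is an $R$-linear functor $M:R\mathcal D\to R\text{-Mod}$. We write $um$ for $M(u)(m)$. A *Green biset functor* is a biset functor $A$ with bilinear products $A(G)\times A(H)\to A(GH)$ and an element $\varepsilon\in A(1)$ such that
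$$(a\times b)\times c=a\times(b\times c),\qquad \varepsilon\times a=a=a\times\varepsilon,\qquad ua\times vb=(u\times v)(a\times b).$$
An *$A$-module* is a biset functor $M$ with bilinear products $A(G)\times M(H)\to M(GH)$ such that
$$(a\times b)\times m=a\times(b\times m),\qquad \varepsilon\times m=m,\qquad ua\times vm=(u\times v)(a\times m).$$
In both cases, morphisms are the natural transformations preserving the structure.

The *shift* of an $A$-module $M$ by $L$ is the $A$-module $M_L$ with $M_L(G)=M(GL)$. A morphism $u$ acts on it as $u\times L$, and $A$ acts as it does on $M$. This defines an endofunctor $\mathrm{Id}_L$ of $A\text{-Mod}$. The *center* and the *commutant* of $A$ are given by
$$ZA(L)=\operatorname{Nat}(\mathrm{Id},\mathrm{Id}_L),$$
$$CA(L)=\{c\in A(L)\mid \sigma_{L,H}(c\times a)=a\times c\ \text{ for all $H$ and all } a\in A(H)\}.$$

Let $\eta_G:1\to GG$ be the set $G$ with left action $(g,h)x=gxh^{-1}$. Let $\delta_G:GG\to 1$ be the set $G$ with right action $x(g,h)=g^{-1}xh$. In the usual notation,
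$$\eta_G=\mathrm{Ind}_{\Delta(G)}^{GG}\,\mathrm{Inf}_1^{\Delta(G)},\qquad \delta_G=\mathrm{Def}^{\Delta(G)}_1\,\mathrm{Res}^{GG}_{\Delta(G)}.$$
For an $A$-module $M$ and elements $a\in A(XG)$ and $m\in M(GY)$, put
$$a\circ_G m=(X\times\delta_G\times Y)(a\times m)\in M(XY),\qquad \varepsilon_G=\eta_G\,\varepsilon\in A(GG).$$
Thus $\circ_G$ contracts the last factor of its left argument with the first factor of its right argument. It gives the same result whether it is computed in $M$ or in a shift of $M$.

**Theorem** (Bouc–Romero). *Let $A$ be a Green biset functor on $R\mathcal D$.*

**(a)** *Each $ZA(L)$ is a set, and $ZA$ is a Green biset functor.*

**(b)** *The $R$-module $ZA(L)$ is isomorphic to the module of families $t_G\in A(GLG)$, $G\in\mathcal D$, satisfying*
$$t_H\circ_H\alpha=\alpha\circ_G t_G\qquad\text{for all $G$, $H$ and } \alpha\in A(HG).\tag{1}$$
*In these coordinates the identity element is $(\varepsilon_G)_G$, and*
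$$(ut)_G=(G\times u\times G)\,t_G,\qquad (t\times s)_G=t_G\circ_G s_G.\tag{2}$$

**(c)** *$CA$ is a Green subfunctor of $A$. There are morphisms of Green biset functors*
$$CA\xrightarrow{\ \iota\ }ZA\xrightarrow{\ \pi\ }A$$
*whose composite is the inclusion, so $\iota$ is injective. The map $\pi$ sends $ZA(1)$ into the center of the ring $A(1)$. If $A=CA$, then $A$ is a direct summand of $ZA$ as an $A$-module.*

**(d)** *Let $(z_i)_{i\in I}$ be orthogonal idempotents of $ZA(1)$. Suppose that for each $G$, almost all $(z_i)_G$ vanish and $\sum_i(z_i)_G=\varepsilon_G$. Then*
$$A\text{-Mod}\simeq\prod_{i\in I}\mathcal A_i,$$
*where $\mathcal A_i$ is the full abelian subcategory on which $z_i$ acts as the identity. Each indecomposable module lies in exactly one $\mathcal A_i$.*

*In particular, let $\varepsilon=e_1+\dots+e_n$ with the $e_i$ orthogonal idempotents of $CA(1)$. Then each $e_iA=e_i\times A$ is a Green biset functor, $A\cong\prod_i e_iA$, and $A\text{-Mod}\simeq\prod_i e_iA\text{-Mod}$.*

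## 3. One biset identity

**Lemma 1.** $(G\times\delta_G)(\eta_G\times G)=G=(\delta_G\times G)(G\times\eta_G)$.

*Proof.* The first composite is the set of classes $[x,y;z,w]$ of elements of $G^4$ under the relations
$$[xa,\ b^{-1}yc;\ z,\ w]=[x,\ y;\ azb^{-1},\ cw]\qquad(a,b,c\in G).$$
The group $G$ acts on the left of $x$ and on the right of $w$. The map $[x,y;z,w]\mapsto xzyw$ is a well-defined surjection of $(G,G)$-bisets onto $G$. It is injective, because the relation for $(a,b,c)=(zyw,yw,w)$ gives $[xzyw,1;1,1]=[x,y;z,w]$.

The bisets $\eta_G$ and $\delta_G$ are unchanged, up to the isomorphism $x\mapsto x^{-1}$, when the two factors of $GG$ are swapped. Reversing the three factors of the middle group $GGG$ therefore turns the first composite into the second. ∎

**Lemma 2.** *Let $a\in A(XG)$ and $m\in M(GY)$.*

- **(C1)** $\varepsilon_G\circ_G m=m$ *and* $a\circ_G\varepsilon_G=a$.
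- **(C2)** $\big((u\times G)a\big)\circ_G\big((G\times v)m\big)=(u\times v)(a\circ_G m)$ *for* $u:X\to X'$ *and* $v:Y\to Y'$.
- **(C3)** $(b\circ_H a)\circ_G m=b\circ_H(a\circ_G m)$ *when* $X=HW$ *and* $b\in A(VH)$.

*For $H=1$, rule* (C3) *reads* $(b\times a)\circ_G m=b\times(a\circ_G m)$.

*Proof.* We have $\varepsilon_G\times m=(\eta_G\times GY)m$ and $a\times\varepsilon_G=(XG\times\eta_G)a$, so (C1) follows from Lemma 1. By the module axioms, both sides of (C2) equal $(u\times\delta_G\times v)(a\times m)$. Likewise, both sides of (C3) equal $(V\times\delta_H\times W\times\delta_G\times Y)(b\times a\times m)$. ∎

## 4. The center is a Green biset functor: proof of (a)

By definition, an element $t\in ZA(L)$ consists of $R$-linear maps
$$M(G)\to M(GL),\qquad m\mapsto m*t,$$
one for each $A$-module $M$ and each group $G$, satisfying three conditions:

- **(Z1)** $(wm)*t=(w\times L)(m*t)$ for every morphism $w:G\to H$;
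- **(Z2)** $(a\times m)*t=a\times(m*t)$ for every $a\in A(H)$;
- **(Z3)** $f(m)*t=f(m*t)$ for every morphism of $A$-modules $f:M\to N$.

Indeed, (Z1) and (Z2) say that these maps form a morphism of $A$-modules $M\to M_L$, and (Z3) says that it is natural in $M$. The value $m*t$ depends on the module in which $m$ is taken, so we will say when that module is a shift.

**$ZA(L)$ is a set.** Regard $\varepsilon_G$ as an element of $A_G(G)$, where $A_G$ is the shift of the $A$-module $A$. Define
$$t_G=\varepsilon_G*t\in A_G(GL)=A(GLG).$$
Let $m\in M(G)$. By Lemma 2, $a\mapsto a\circ_G m$ is a morphism of $A$-modules $A_G\to M$ sending $\varepsilon_G$ to $m$. Hence (Z3) gives
$$m*t=t_G\circ_G m.\tag{3}$$
So $t_G$ determines the operation $t$ at $G$, and by (Z1) at every group isomorphic to $G$. Thus $ZA(L)$ embeds in the set $\prod_{G\in\mathbf D}A(GLG)$. It is an $R$-module under pointwise operations.

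**The structure.** For $t\in ZA(L)$, $s\in ZA(K)$ and $u:L\to L'$, define $ut\in ZA(L')$, $t\times s\in ZA(LK)$ and $\mathbf 1\in ZA(1)$ by their effect on $m\in M(G)$:
$$m*(ut)=(G\times u)(m*t),\qquad m*(t\times s)=(m*t)*s,\qquad m*\mathbf 1=m.\tag{4}$$

These operations satisfy (Z1)–(Z3). For $\mathbf 1$ this is trivial. For $t\times s$, apply each condition first to $t$ and then to $s$. For $ut$, apply each condition to $t$ and then use, respectively,
$$(H\times u)(w\times L)=(w\times L')(G\times u),$$
$$(HG\times u)(a\times n)=a\times(G\times u)n,\qquad (G\times u)f(n)=f\big((G\times u)n\big),$$
where $n=m*t$.

**The axioms.** The element $ut$ is linear in $t$, and $u\mapsto G\times u$ is an $R$-linear functor. So $ZA$ is a biset functor. The product is composition of linear maps, so it is bilinear and associative, with identity $\mathbf 1$. Finally, for $u:L\to L'$ and $v:K\to K'$,
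$$\begin{aligned}
m*(ut\times vs)&=(GL'\times v)\Big(\big((G\times u)(m*t)\big)*s\Big)&&\text{by (4)}\\
&=(GL'\times v)(G\times u\times K)\big((m*t)*s\big)&&\text{by (Z1) for $s$}\\
&=m*\big((u\times v)(t\times s)\big)&&\text{by (4).}
\end{aligned}$$
Hence $ut\times vs=(u\times v)(t\times s)$, and $ZA$ is a Green biset functor. ∎

## 5. Coordinates: proof of (b)

For any collection of linear maps $M(G)\to M(GL)$, conditions (Z1) and (Z2) together are equivalent to
$$(\alpha\circ_G m)*t=\alpha\circ_G(m*t)\qquad\text{for all }\alpha\in A(HG),\ m\in M(G).\tag{5}$$
They imply (5) by the definition of $\circ_G$. Conversely, for $n\in M(GY)$, Lemma 2 gives
$$\big((w\times G)\varepsilon_G\big)\circ_G n=(w\times Y)n,\qquad (a\times\varepsilon_G)\circ_G n=a\times n,\tag{6}$$
so (Z1) and (Z2) are special cases of (5).

Let $t\in ZA(L)$ and $\alpha\in A(HG)=A_G(H)$. Computing in the module $A_G$, we get
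$$t_H\circ_H\alpha\overset{(3)}{=}\alpha*t=(\alpha\circ_G\varepsilon_G)*t\overset{(5)}{=}\alpha\circ_G t_G.\tag{7}$$
Thus the family $(t_G)$ satisfies (1). By (3), it determines $t$.

Conversely, given a family satisfying (1), define $m*t$ by (3). Condition (Z3) holds because module morphisms commute with contraction. Condition (5) holds because, by (C3) and (1),
$$t_H\circ_H(\alpha\circ_G m)=(t_H\circ_H\alpha)\circ_G m=(\alpha\circ_G t_G)\circ_G m=\alpha\circ_G(t_G\circ_G m).$$
So $t\in ZA(L)$, and its coordinates are $\varepsilon_G*t=t_G\circ_G\varepsilon_G=t_G$. This gives the required bijection, which is clearly linear.

Finally, take $m=\varepsilon_G\in A_G(G)$ in (4). This gives $\mathbf 1_G=\varepsilon_G$, the first formula of (2), and $(t\times s)_G=t_G*s$. By (7) applied to $s$ and $\alpha=t_G$, the last element equals $t_G\circ_G s_G$. ∎

**Agreement with the structure of [BR].** We check that the definitions in [BR] also give (2). The category $\mathcal P_A$ has $\operatorname{Hom}(G,H)=A(HG)$, with contraction as composition. Bouc and Romero view $t_G$ as a morphism $G\to GL$ in it.

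- They define $(ut)_G$ by composing $t_G$ with the image of $G\times u$ in $\mathcal P_A$. The image of a biset $w:X\to X'$ is obtained by viewing $w$ as an $(X'X,1)$-biset, namely $(w\times X)\eta_X$, and applying it to $\varepsilon$. This image is therefore $(w\times X)\varepsilon_X$. By (6), their composite is $(G\times u\times G)t_G$.

- They define $t\times s={}^o(t\circ s^o)$, where each of the two adjunction bijections, denoted by $o$, swaps the last two factors. Its component at $G$ is
$$(GL\times\sigma_{G,K})\Big(t_G\circ_G\big((G\times\sigma_{K,G})s_G\big)\Big).$$
By (C2) the two swaps cancel, leaving $t_G\circ_G s_G$.

The two Green functor structures are therefore equal.

## 6. The commutant: proof of (c)

For any $c\in A(L)$, define an operation $\hat c$ by
$$m*\hat c=\sigma_{L,G}(c\times m)\qquad(m\in M(G)).$$
It satisfies (Z3), and it satisfies (Z1) by naturality of $\sigma$. For $a\in A(H)$, the two sides of (Z2) are
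$$(H\times\sigma_{L,G})\big(\sigma_{L,H}(c\times a)\times m\big)\qquad\text{and}\qquad(H\times\sigma_{L,G})(a\times c\times m).$$
They agree if $c\in CA(L)$. Conversely, their agreement for $m=\varepsilon\in A(1)$ and all $a$ says that $c\in CA(L)$. Hence
$$\hat c\in ZA(L)\iff c\in CA(L).\tag{8}$$

Let $c\in CA(L)$, $d\in CA(K)$ and $u:L\to L'$. We have $\hat\varepsilon=\mathbf 1$, and $u\hat c=\widehat{uc}$ by naturality of $\sigma$. Conditions (Z1) and (Z2) for $\hat d$ give
$$(m*\hat c)*\hat d=(\sigma_{L,G}\times K)\big(c\times(m*\hat d)\big)=\sigma_{LK,G}(c\times d\times m),$$
so $\hat c\times\hat d=\widehat{c\times d}$. By (8), the elements $\varepsilon$, $uc$ and $c\times d$ lie in $CA$. Thus $CA$ is a Green subfunctor of $A$, and $\iota(c)=\hat c$ is a morphism of Green biset functors.

Now compute in the module $A$, and put $\pi(t)=\varepsilon*t=t_1$. By (4), $\pi(ut)=u\pi(t)$ and $\pi(\mathbf 1)=\varepsilon$. By (Z2),
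$$\pi(t\times s)=\big(\pi(t)\times\varepsilon\big)*s=\pi(t)\times\pi(s).$$
So $\pi$ is a morphism of Green biset functors, and $\pi(\hat c)=c\times\varepsilon=c$.

Condition (1) with $G=H=L=1$ says that $\pi(ZA(1))$ is central in $A(1)$. If $A=CA$, then $ZA$ is an $A$-module through $\iota$, and $\pi$ is an $A$-linear retraction of $\iota$. ∎

These are the morphisms of [BR], since $\pi(t)=t_1$ and
$$\hat c_G=(\sigma_{L,G}\times G)(L\times\eta_G)\,c=\mathrm{Ind}_{LG}^{GLG}\,\mathrm{Inf}_L^{LG}\,c,$$
where $LG$ embeds in $GLG$ by $(l,g)\mapsto(g,l,g)$.

## 7. The splitting: proof of (d)

This is the usual argument with central idempotents. By (Z3), each $\mathcal A_i$ is closed under submodules, quotients and direct sums, so it is an abelian subcategory.

The $z_i$ act on every module $M$ as orthogonal idempotent endomorphisms. By (3) and (C1), each $m\in M(G)$ equals the finite sum $\sum_i m*z_i$. Hence
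$$M=\bigoplus_i M*z_i,\qquad M*z_i\in\mathcal A_i,$$
and this decomposition is natural in $M$ by (Z3). Conversely, if $M_j\in\mathcal A_j$ for all $j$, then $z_i$ acts on $\bigoplus_jM_j$ as the projection onto $M_i$. So the functors $M\mapsto(M*z_i)_i$ and $(M_i)_i\mapsto\bigoplus_iM_i$ are quasi-inverse equivalences. An indecomposable module has exactly one non-zero summand $M*z_i$.

For the last assertion, take $z_i=\iota(e_i)$, so that $m*z_i=e_i\times m$. Since $e_i$ is an idempotent of $CA(1)$,
$$(e_i\times a)\times(e_i\times b)=e_i\times a\times b.$$
Thus the subfunctor $e_iA=A*z_i$ is a Green biset functor with identity $e_i$. The projections $A\to e_iA$ are morphisms of Green biset functors, and together they give $A\cong\prod_ie_iA$.

On a module in $\mathcal A_i$ we have $a\times m=(e_i\times a)\times m$, so the action of $A$ factors through $e_iA$. Conversely, every $e_iA$-module becomes an object of $\mathcal A_i$ through the surjection $A\to e_iA$. Hence $\mathcal A_i$ is identified with $e_iA\text{-Mod}$. ∎

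**Remark.** Bisets entered the proof of the Theorem only through Lemma 1. The same proof therefore works when $R\mathcal D$ is replaced by any essentially small $R$-linear symmetric monoidal category in which every object is self-dual. The symmetry is needed only for the statements involving $CA$.
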